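\documentclass[11pt, oneside, leqno]{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\ra}{\rightarrow}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\step}[1]{\vskip .5cm\noindent{\bf #1 }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Non-perfect localizations of finite perfect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every non-trivial finite perfect group has a finitely presented localization
which is not perfect. We determine the abelianizations of localizations of finite
simple groups, and we find an obstruction for infinite perfect groups which, for
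simple linear groups, is the only one.
\end{abstract}

\maketitle

\section{Introduction}

A localization is an idempotent functor $L$ on the category of groups, equipped
with a natural map $\eta\colon G\ra LG$ \cite{Cas}. The same name is used for the
map $\eta$ and for the group $LG$.

Casacuberta \cite{Cas} asked whether $LP$ must be perfect when $P$ is. Badzioch and
Feshbach \cite{BF}, and independently Rodr\'{\i}guez, Scherer and Viruel \cite{RSV},
gave counterexamples in which $P$ is infinite. Both papers show that a finite
localization of a perfect group is perfect, and \cite{BF} asks whether some finite
perfect group has a non-perfect localization. Finite simple groups do have infinite
localizations \cite{Lib, GRS, GS, Prz}, but those found in \cite{Lib, GRS, GS}
are simple. More recently Ivanov and Kadantsev \cite{IK} have found a non-nilpotent
localization of a finite $p$-group. As far as we know, the question of \cite{BF}
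has remained open. We answer it as follows.

\begin{theorem}\label{MAIN}
Every non-trivial finite perfect group $P$ has a localization $\eta\colon P\ra LP$
such that $LP$ is finitely presented and not perfect.
\end{theorem}

\noindent Without finite presentability we can say exactly how far from perfect a
localization of a finite simple group may be. We write $H_\ab=H/[H,H]$.

\begin{theorem}\label{AB}
Let $A$ be an abelian group.
\begin{enumerate}
\item A non-abelian finite simple group $S$ has a localization with
$(LS)_\ab\cong A$ iff $pA=A$ for all primes $p$ dividing $|S|$.
\item A non-trivial finite perfect group $P$ has a localization such that $A$ is a
direct summand of $(LP)_\ab$ iff $P$ has a simple quotient $S$ such that $pA=A$ for
all primes $p$ dividing $|S|$.
\end{enumerate}
When these localizations exist, they can be taken to be of arbitrarily large
cardinality.
\end{theorem}

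\noindent The last sentence also answers the question, raised in \cite[\S 2]{RSV},
of whether finite perfect groups have arbitrarily large localizations. Our maps
$\eta$ need not be injective when $P$ is not simple.

Theorem \ref{MAIN} does not extend to all perfect groups. The obstruction comes from
the Pr\"ufer groups $\Z/p^\infty$. Say that a group \emph{omits a Pr\"ufer group} if
for some prime $p$ it has no subgroup isomorphic to $\Z/p^\infty$.

\begin{theorem}\label{INFINITE}
Let $P$ be a perfect group.
\begin{enumerate}
\item If $P$ has a non-perfect localization, then some non-trivial quotient of $P$
omits a Pr\"ufer group.
\item If some non-trivial quotient of $P$ omits a Pr\"ufer group and satisfies the
minimal condition on centralizers, then $P$ has non-perfect localizations of
arbitrarily large cardinality.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{SIMPLE}
Let $P$ be a non-abelian simple group which is linear, or which has no subgroup
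isomorphic to $P\times C$ with $C\neq 1$. Then $P$ has a non-perfect localization
iff it omits a Pr\"ufer group.
\end{corollary}

\noindent For example, $PSL_2(\Q)$ has a non-perfect localization and $PSL_2(\R)$
has none. Part (2) of the theorem applies to every perfect group with a proper
subgroup of finite index, and to every non-trivial perfect linear group in positive
characteristic. Part (1) shows that all localizations of Thompson's simple group $V$
are perfect, since $V$ contains $\Q/\Z$ \cite{Hig}. Hence Theorem \ref{MAIN} fails
if $P$ is only assumed to be finitely presented. We do not know whether the
condition on centralizers can be dropped from (2). The finitary alternating group
is one case that our method does not decide.

The proof of Theorem \ref{MAIN} uses small cancellation to control endomorphisms,
in the manner of Miller and Schupp \cite{MS}. For the remaining results we borrow
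from G\"obel and Shelah \cite{GS} the idea of building a rigid group from amalgams
and HNN extensions, with centralizers taken from a rigid system of abelian groups.
The use of $\Aut(S)$ goes back to \cite{GRS}, and the ultrafilter argument near the
end is modeled on that of \L o\'s for slender abelian groups.

\section{Proofs}

We write $x^g=g^{-1}xg$, and $\Hom(G,H)=1$ means that all homomorphisms $G\ra H$ are
trivial. A subgroup $K\subseteq G$ is malnormal if $K\cap K^g=1$ for $g\notin K$.
In this case an element of $G$ which conjugates a non-trivial element of $K$ into
$K$ lies in $K$. Localizations will be recognized by the following criterion.

\begin{lemma}[{\cite[Lemma 2.1]{Cas}}]\label{LOC}
A homomorphism $\eta\colon G\ra H$ is a localization iff for each $f\colon G\ra H$
there is exactly one $\bar f\colon H\ra H$ with $\bar f\eta=f$.
\end{lemma}

\noindent Suppose that $P$ is perfect and $\eta\colon P\ra H$ is a localization. An
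endomorphism of $H$ with abelian image kills $\eta(P)$, so it is trivial. Thus, as
noted in \cite{BF, RSV},
\begin{equation}\label{OBSTR}
\Hom(H_\ab,H)=1.
\end{equation}
Lemma \ref{LOC} also shows that $\eta(P)\neq 1$ if $H\neq 1$. A non-zero abelian
group maps non-trivially to $\Q/\Z$, and hence to some $\Z/p^\infty$. So if $H$ is
not perfect, then $H$ and its subgroup $\eta(P)$ omit a Pr\"ufer group. This proves
Theorem \ref{INFINITE}(1).

If $P$ is finite and $H\neq 1$, let $S$ be a simple quotient of $\eta(P)$. For every
prime $p$ dividing $|S|$ the group $H$ contains $\Z/p$, so $pH_\ab=H_\ab$ by
(\ref{OBSTR}). This gives the necessity of the conditions in Theorem \ref{AB}, the
case $H=1$ being obvious.

We now prove Theorem \ref{MAIN}.

\step{Construction of the group $G$.}
Let $S$ be a non-abelian finite simple group of order $e$, and let $m>1$ be prime to
$e$. By a consequence of the classification \cite{AG}, $S$ is generated by two
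elements $x,y$. Since $S$ is not dihedral, at most one of $x$, $y$, $xy$ is an
involution, so we can assume that $x$ and $y$ are not involutions. Then
$x,y,x^{-1},y^{-1}$ are distinct.

We work in the free product $S\ast\langle t\rangle$, where $|w|$ denotes the number
of syllables of a reduced word $w$. Put $k=1000$, $n_1=ek+1$, and $n_j=e(k+j)$ for
$2\leq j\leq 2k$. Define
$$b_j=(t^{-1}xtx)^{n_j}(t^{-1}yty)^e,\qquad
r_1=b_1\cdots b_k,\qquad r_2=t^m\,b_{k+1}\cdots b_{2k},$$
and let $G$ be the quotient of $S\ast\langle t\rangle$ by the normal closure of $r_1$
and $r_2$. This group is finitely presented. Both $G_\ab$ and the quotient of $G$ by
the normal closure of $S$ are isomorphic to $\Z/m$.

By a relator we mean one of the four cyclic words $r_i^{\pm1}$. We have
$4ek\leq |b_j|\leq 13ek$, so relators have length at least $4000ek$. The
$S$-syllables of $r_i$ form runs of $x$'s, of lengths $2n_j$, separated by runs of
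$y$'s of length $2e$. A subword of a relator of length at least $30ek$ contains a
complete run of $x$'s or of $x^{-1}$'s, together with the $S$-syllables on both
sides of it. As the numbers $n_j$ are distinct,
\begin{equation}\label{PIECE}
\text{a word of length $\geq 30ek$ occurs in at most one place in the relators.}
\end{equation}
Pieces therefore have length less than $30ek+2$, and the symmetrized set generated
by $r_1,r_2$ satisfies $C'(1/100)$.

Greendlinger's lemma for free products \cite[Thm.~V.9.3]{LS} says that under
$C'(\lambda)$, $\lambda\leq 1/6$, every non-trivial reduced word in the normal
closure of the relators contains a subword of some relator $r$ of length greater
than $(1-3\lambda)|r|$. Call a subword $s$ of a relator $r$ \emph{long} if
$|s|>0.9|r|$. Then each non-trivial reduced word which is trivial in $G$ has a long
subword. In particular $S$ embeds in $G$. Notice also that a word containing more
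than half of a relator is equal in $G$ to a shorter word.

\begin{proposition}\label{G}
The subgroup $S$ is malnormal in $G$, every finite subgroup of $G$ is conjugate into
$S$, and every non-trivial endomorphism of $G$ is an inner automorphism.
\end{proposition}

\noindent Call a word $v$ \emph{minimal} if it is a shortest word representing an
element of some double coset $SuS$ with $u\in G\setminus S$. Such a word begins and
ends with a power of $t$.

\begin{lemma}\label{MINIMAL}
Let $v$ be minimal, and let $w=\prod_{i=1}^q v^{-1}z_ivz_i'$, where $q\geq 1$ and
$z_i,z_i'\in S\setminus\{1\}$. If $w=1$ in $G$, then $v$ is a power of $t$.
\end{lemma}

\begin{proof}
The word $w$ is reduced as written, so it has a long subword $s$. Suppose that
$|v|\geq 3$. Then the two $S$-syllables on either side of any $z_i$, or of any $z_i'$
with $i<q$, are inverses of each other. No relator has two mutually inverse
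$S$-syllables. So after two syllables are deleted from each end of $s$, what is left
contains none of the syllables $z_i,z_i'$. It is thus a subword of $v^{\pm1}$, and it
is still more than half of a relator. This contradicts the minimality of $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{G}]
If $S$ is not malnormal, then $v^{-1}zvz'=1$ in $G$ for some minimal $v$ and
$z,z'\in S\setminus\{1\}$. By Lemma \ref{MINIMAL} this word has length $4$, which is
too short to have a long subword.

Suppose next that an element of finite order $n$ is not conjugate into $S$, and let
$w$ be a shortest word representing one of its conjugates. It is not a power of $t$,
since non-trivial words of length $1$ are non-trivial in $G$. So $w$ is cyclically
reduced of even length, and the reduced word $w^n$ contains a long subword $s$ of a
relator $r$. If $|s|\geq |w|+|r|/100$, then the initial segment of $s$ of length
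$|s|-|w|$ occurs twice in $r$, contrary to (\ref{PIECE}). Otherwise $|w|>0.89|r|$.
Then a cyclic permutation of $w$ contains more than half of $r$, contrary to the
choice of $w$.

Now let $D\neq 1$ be a finite subgroup of $G$. The non-trivial subgroups of the form
$D\cap S^g$ are malnormal in $D$, and each non-trivial element of $D$ lies in exactly
one of them. If $E$ is such a subgroup, its conjugates in $D$ cover
$|D|-|D|/|E|\geq |D|/2$ non-trivial elements. Hence these subgroups form a single
conjugacy class and $|D|-|D|/|E|=|D|-1$. It follows that $D=E$.

Finally, let $\alpha$ be a non-trivial endomorphism of $G$. We have just seen that
$\Hom(\Z/m,G)=1$, so $\alpha(S)\neq 1$. After composing $\alpha$ with an inner
automorphism we can assume that it restricts to an automorphism $\theta$ of $S$. Put
$u=\alpha(t)$. If $u\in S$, then $\alpha(b_j)=1$ for $j\geq 2$, because $e$ divides
$n_j$. The relation $\alpha(r_2)=1$ becomes $u^m=1$, so $u=1$. But then
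$\alpha(r_1)=\theta(x)^2\neq 1$, which is absurd.

Thus $u\notin S$. After a further conjugation by an element of $S$ we have $u=av$,
with $a\in S$ and $v$ minimal. For $z\in\{x,y\}$ we get
$$\alpha(t^{-1}ztz)=v^{-1}\,\theta(z)^a\,v\,\theta(z).$$
Lemma \ref{MINIMAL} applied to $\alpha(r_1)$ gives $v=t^l$. So $\alpha(r_1)$ is
represented by the word $w$ obtained from $r_1$ by replacing $t^{\pm1}$ with
$t^{\pm l}$, and replacing the $S$-syllables $z$ alternately with $\theta(z)^a$ and
$\theta(z)$. This word contains a long subword $s$ of a relator $r$.

Call an $S$-syllable of a word a \emph{break} if it differs from the syllable four
places to its left. The breaks of a relator are the first two $S$-syllables of each
run, so they determine the lengths of the runs. The word $w$ has its breaks in the
same places as the word $r_1$, and the lengths they determine are
$$2n_1,\ 2e,\ 2n_2,\ 2e,\ \dots,\ 2n_k,\ 2e.$$
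On the other hand, $s$ contains hundreds of consecutive runs of $r$. For some $j$ its
breaks exhibit consecutive lengths $2n_j,2e,2n_{j+1}$ if $r=r_i$, and
$2n_{j+1},2e,2n_j$ if $r=r_i^{-1}$. Here $j<k$ if $i=1$, and $j>k$ if $i=2$. Since the
sequence $n_j$ is strictly increasing, $r=r_1$, and these three runs occupy the same
place in $w$ as in $r_1$. Comparing syllables there we find that $l=1$ and
$\theta(z)^a=z=\theta(z)$ for $z=x,y$. Hence $\theta$ is the identity, $a=1$, and
$\alpha$ is the identity.
\end{proof}

\step{Construction of the map $\eta\colon P\ra G^n$.}
Let $P$ be a non-trivial finite perfect group, and let $S$ be a non-trivial quotient
of $P$ of least order. Then $S$ is non-abelian and simple, and every non-trivial
homomorphism $P\ra S$ is onto. Form $G$ as above. By Proposition \ref{G} the image of
a non-trivial homomorphism $P\ra G$ is conjugate to $S$, and so has trivial
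centralizer. These homomorphisms fall into finitely many conjugacy classes. Choose
representatives $\varphi_1,\dots,\varphi_n$ and put
$$\eta=(\varphi_1,\dots,\varphi_n)\colon P\ra G^n.$$

If $\beta\colon G^n\ra G$ is non-trivial on the $i$-th factor, then it restricts to
an inner automorphism there. The other factors are mapped to the center of $G$, which
is trivial. So the non-trivial homomorphisms $G^n\ra G$ are the conjugates $\pr_i^g$ of
the projections. Each non-trivial homomorphism $P\ra G$ is equal to
$\varphi_i^g=\pr_i^g\,\eta$ for exactly one pair $(i,g)$. Thus
$\eta^\ast\colon\Hom(G^n,G)\ra\Hom(P,G)$ is a bijection, and the same is true with
$G^n$ as the target. By Lemma \ref{LOC}, $\eta$ is a localization. The group $G^n$ is
finitely presented and has abelianization $(\Z/m)^n$. This proves Theorem \ref{MAIN}.

\step{Construction of the group $Y$.}
For the other results we need a substitute for $G$ with a prescribed quotient. Recall
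that an abelian group is $\aleph_1$-free if its countable subgroups are free abelian.
Such a group does not contain $\Z[1/p]$, so it has no non-zero $p$-divisible subgroup.

Let $\kappa=\mu^+$, where $\mu$ is an infinite cardinal with $\mu^{\aleph_0}=\mu$.
There are arbitrarily large such $\kappa$. By a theorem of Corner and G\"obel
\cite{CG} (see also \cite[Thm.~3.2]{GS}) there is a family of $\kappa$ groups, each
$\aleph_1$-free abelian of cardinality $\kappa$, which is \emph{rigid}: all
homomorphisms between distinct members are zero, and the only endomorphisms of a member
are the multiplications by integers.

\begin{proposition}\label{Y}
Let $Z$ be a central subgroup of a group $Q$, and let $\pi\colon Q\ra\Gamma$ be a
homomorphism which is trivial on $Z$. Assume that $|Q|,|\Gamma|<\kappa$. There is a
group $Y\supseteq Q$ of cardinality $\kappa$ in which $Z$ is central, and an extension
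of $\pi$ to an epimorphism $\pi\colon Y\ra\Gamma$ with kernel $M$, such that the
following holds for $W=Y/Z$, $N=M/Z$ and $\bar Q=Q/Z$.
\begin{itemize}
\item[(a)] The subgroup $\bar Q$ is malnormal in $W$, and finite subgroups of $W$ are
conjugate into $\bar Q$. The centralizer of a non-trivial element of $W$ is either
conjugate into $\bar Q$ or $\aleph_1$-free abelian.
\item[(b)] For all $x\in M$ and $y\in Y\setminus Z$ there are $g_1,\dots,g_6\in M$ with
$$x=y^{g_1}y^{g_2}y^{g_3}(y^{-1})^{g_4}(y^{-1})^{g_5}(y^{-1})^{g_6}.$$
\item[(c)] We have $|N|=\kappa$. If $N\subseteq V\subseteq W$, then every monomorphism
$V\ra W$ is the conjugation by exactly one element of $W$.
\end{itemize}
\end{proposition}

The group $Y$ will be the union of a chain of groups $Y_n$, of cardinality at most
$\kappa$, in which $Z$ is central. We write $M_n$ for the kernel of $\pi$ on $Y_n$, and
put $W_n=Y_n/Z$, $N_n=M_n/Z$. Start with $Y_0=Q\ast_Z(Z\times F)$, where $F$ is a free
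group of rank less than $\kappa$ which $\pi$ maps onto $\Gamma$.

Given $Y_n$, let $F_n$ be the free group on a letter $t_n$ and on six letters
$a_1,\dots,a_6$ for each pair $(x,y)\in M_n\times(Y_n\setminus Z)$. Put
$$\tilde E_n=Y_n\ast_Z(Z\times F_n),\qquad E_n=\tilde E_n/Z=W_n\ast F_n.$$
To a pair $(x,y)$ we associate the elements
$$c=y^{a_1}y^{a_2}y^{a_3},\qquad d=x\,y^{a_4}y^{a_5}y^{a_6}.$$
Let $\mathcal C$ be the subset of $E_n$ consisting of the images of all these $c$ and
$d$, and of the elements $t_ny$ for $y\in N_n$.

\begin{lemma}\label{FAMILY}
Elements of $\mathcal C$ have infinite order and no non-trivial power conjugate into
$W_n$. If $w,w'\in\mathcal C$, $g\in E_n$ and
$\langle w\rangle^g\cap\langle w'\rangle\neq 1$, then $w=w'$ and $g\in\langle w\rangle$.
\end{lemma}

\begin{proof}
The element $t_n$ generates a free factor of $E_n$. Up to conjugation, the other
elements of $\mathcal C$ are the cyclically reduced words $t_ny$ with $y\neq 1$,
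$$y(a_1a_2^{-1})y(a_2a_3^{-1})y(a_3a_1^{-1}),\qquad
x\,a_4^{-1}y(a_4a_5^{-1})y(a_5a_6^{-1})y\,a_6,$$
except that $d$ has the same shape as $c$ when $x\in Z$. In each of these words the
$F_n$-syllables are distinct and no two are mutually inverse. So none of the words is
a proper power, and none is a cyclic permutation of its own inverse. Moreover, none is
a cyclic permutation of another one or of the inverse of another one. The lemma follows
from the description of conjugacy classes and centralizers in free products.
\end{proof}

We obtain $Y_{n+1}$ from $\tilde E_n$ by performing all of the following operations at
once.
\begin{itemize}
\item For each $y\in N_n$ choose a lift $\tilde y\in M_n$, a member $B_{n,y}$ of the
rigid family not used before, and an element $b\neq 0$ of it. Amalgamate
$Z\times B_{n,y}$ with $\tilde E_n$ along $Z\times\langle b\rangle$, identifying $b$ with
$t_n\tilde y$.
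\item For each pair $(x,y)$ add a stable letter $s$ which commutes with $Z$ and satisfies
$c^s=d$.
\end{itemize}
(To have enough groups, split the rigid family in advance into countably many parts of
size $\kappa$.) Extend $\pi$ by sending $F_n$, the groups $B_{n,y}$ and the stable
letters to $1$. This is consistent because $\pi(c)=\pi(y)^3=\pi(d)$. The relations
$c^s=d$ give \ref{Y}(b), and clearly $|N|=|Y|=\kappa$.

The group $W_{n+1}$ is the fundamental group of a graph of groups with vertex groups
$E_n$ and $B_{n,y}$ and with infinite cyclic edge groups. We need the following facts
about it.

\begin{lemma}\label{TREE}
For every $n$ the following holds.
\begin{enumerate}
\item The group $W_n$ is malnormal in $W_{n+1}$, and finite subgroups of $W_{n+1}$ are
conjugate into $W_n$.
\item If $g\in W_{n+1}$ is not conjugate into $W_n$, then its centralizer in $W_{n+1}$ is
infinite cyclic or conjugate to some $B_{n,y}$.
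\item If an element of $E_n$ is conjugate in $W_{n+1}$ to an element of $W_n$, or to a
power of some $t_ny$ with $y\in N_n$, then it is conjugate to it in $E_n$.
\item Let $u\in W_{n+1}$ and $1\neq h\in W_n$. If $u$ and $uh$ are both conjugate in
$W_{n+1}$ into $E_n$, then $u\in E_n$. If both are conjugate into $W_n$, then $u\in W_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the Bass--Serre tree, and let $o$ be the vertex with stabilizer $E_n$. Call the
vertices outside the orbit of $o$ abelian. No two of them are adjacent. By Lemma
\ref{FAMILY} a non-trivial element fixes at most one edge at any vertex in the orbit of
$o$. Its fixed set is therefore empty, a vertex, an edge with both ends in the orbit of
$o$, or the star of an abelian vertex.

A non-trivial element of $W_n$ fixes only $o$. This gives the first case of (3), and it
reduces malnormality to that of $W_n$ in $W_n\ast F_n$. A finite subgroup fixes a vertex
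of $T$, and $B_{n,y}$ and $F_n$ are torsion free, so (1) follows.

If $g$ is hyperbolic, then its centralizer acts on its axis by translations. This action
is faithful since no non-trivial element fixes a line, so the centralizer is infinite
cyclic. If $g\neq 1$ fixes an abelian vertex, then it fixes only one, and its centralizer
is the stabilizer of that vertex. In the remaining case the centralizer fixes a vertex in
the orbit of $o$. In $W_n\ast F_n$, elements not conjugate into $W_n$ have infinite cyclic
centralizers. This proves (2).

Suppose that $(t_ny)^l\neq 1$ and $g(t_ny)^lg^{-1}\in E_n$. Then $(t_ny)^l$ fixes
$g^{-1}o$, so $g^{-1}o\in B_{n,y}\,o$ and $g\in E_nB_{n,y}$. Since $B_{n,y}$ centralizes
$t_ny$, this completes the proof of (3).

For (4) we use Serre's lemma \cite[I.6.5]{Ser}: if each of $u$, $h$, $uh$ fixes a vertex of
a tree, then $u$ and $h$ have a common fixed vertex. As $h$ fixes only $o$, we get
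$u\in E_n$. For the second statement apply (3), and repeat the argument in the tree of the
free product $W_n\ast F_n$.
\end{proof}

The analogues of (1) and (2) hold for $\bar Q\subseteq W_0=\bar Q\ast F$. It follows that
$\bar Q$ and all the $W_n$ are malnormal in $W$, and that finite subgroups of $W$ are
conjugate into $\bar Q$. Consider a non-trivial element of $W$, and the first group in the
chain $\bar Q\subseteq W_0\subseteq W_1\subseteq\cdots$ which contains a conjugate of it.
By malnormality the centralizer of this conjugate lies in the same group. So it is contained
in $\bar Q$, infinite cyclic, or conjugate to some $B_{n,y}$. This proves \ref{Y}(a).

\step{Rigidity of $Y$.}
It remains to prove \ref{Y}(c). The centralizer of $t_0$ lies in $W_1$, and no non-trivial
element of $W_1$ commutes with $t_1$. Hence the common centralizer of $t_0,t_1\in N$ is
trivial. This gives the uniqueness in (c). It also shows that a homomorphism $V\ra W$ which
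is the identity on the normal subgroup $N$ is the inclusion. So it is enough to consider a
monomorphism $\alpha\colon N\ra W$.

The group $\alpha(B_{n,y})$ is abelian of cardinality $\kappa>|Q|$. By our description of
centralizers it is conjugate into a member of the rigid family. That member must be
$B_{n,y}$ itself, and the resulting endomorphism is the multiplication by a non-zero integer.
Therefore, for all $n$ and all $y\in N_n$,
\begin{equation}\label{TAG}
\alpha(t_ny)\ \text{ is conjugate in $W$ to a non-trivial power of }\ t_ny.
\end{equation}

Let $D$ be a finite subset of $N\setminus\{1\}$ containing $t_0$, $t_1$ and $t_0t_1$. Choose
$n$ so that $D\cup\alpha(D)\subseteq W_n$, and write $t=t_n$, $u=\alpha(t)$. Take $y\in D$ and
put $h=\alpha(y)$. By (\ref{TAG}) the elements $u$ and $uh$ are conjugate in $W$ to non-trivial
powers $t^j$ and $(ty)^l$. If $u\in W_{i+1}$ for some $i>n$, then by malnormality these
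conjugations take place in $W_{i+1}$, and Lemma \ref{TREE}(4) gives $u\in W_i$. Descending in
this way we get $u\in W_{n+1}$. Parts (4) and (3) of the lemma now show that $u\in E_n$, and
that $u$ and $uh$ are conjugate to $t^j$ and $(ty)^l$ in $E_n$.

Write $E_n=X\ast\langle t\rangle$ with $W_n\subseteq X$. Then $u=gt^jg^{-1}$, where $g$ is a
reduced word which does not end in a power of $t$. Neither $g$ nor $j$ depends on $y$. Let
$g=g_0g_1$, where $g_0\in X$ and $g_1$ is empty or begins with a power of $t$. The element $uh$
is conjugate to the cyclically reduced word
$$g_1\,t^j\,g_1^{-1}\,h^{g_0},$$
so this word is a cyclic permutation of $(ty)^l$. If $g_1$ were not empty, $t$ would occur in it
with exponents of both signs, which is impossible. Hence $g=g_0$, $j=l=\pm1$ and $h^g=y^j$.

We have shown that $\alpha(y)=gy^jg^{-1}$ for all $y\in D$. Since $t_0$ and $t_1$ do not
commute, $j=1$. The element $g$ is determined by $\alpha(t_0)$ and $\alpha(t_1)$, so it does not
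depend on $D$. Thus $\alpha$ is a conjugation, and Proposition \ref{Y} is proved.

\step{Localizations of a finite simple group.}
We finish the proof of Theorem \ref{AB}(1). The condition on $A$ implies that $\Hom(A,S)=1$, and
that $A$ is $p$-divisible for at least one prime $p$. Apply Proposition \ref{Y} with
$$Q=\Aut(S),\qquad Z=1,\qquad \Gamma=A\times\Out(S),$$
where $\pi\colon Q\ra\Gamma$ is the natural map to the second factor. Put $H=\pi^{-1}(A)$. This is
a normal subgroup of $Y$ of cardinality $\kappa$, and $H\cap Q=S$. By \ref{Y}(b) the infinite group
$M$ is simple, so $[H,H]=M$ and $H_\ab\cong A$. We claim that the inclusion $S\ra H$ is a
localization.

An abelian subgroup of $H$ centralizes each of its elements. So by \ref{Y}(a) it is either
$\aleph_1$-free or conjugate in $Y$ into $S$, and hence $\Hom(A,H)=1$. A non-trivial endomorphism of
$H$ is therefore injective on $M$. Its kernel then centralizes $M$, so it is trivial by the
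uniqueness in \ref{Y}(c). By \ref{Y}(c) again, the non-trivial endomorphisms of $H$ are precisely
the conjugations by elements of $Y$.

Now let $f\colon S\ra H$ be non-trivial. By \ref{Y}(a) its image is conjugate in $Y$ to $S$. All
automorphisms of $S$ are induced by $Q$, so $f$ is the conjugation by some element of $Y$. This element
is unique, since by malnormality $C_Y(S)=C_Q(S)=1$. Thus $f$ has exactly one extension $\bar f$ to $H$.
The trivial map extends only to the trivial endomorphism, and the claim follows from Lemma \ref{LOC}.

\step{Localizations of other perfect groups.}
All the remaining statements are consequences of

\begin{proposition}\label{GENERAL}
Let $P$ be a perfect group. Let $Q$ be a non-trivial quotient of $P$ such that $C_Q(\varphi(P))$ is the
center of $Q$ for every non-trivial $\varphi\colon P\ra Q$. Let $A$ be an abelian group such that
$\Hom(A,Q)=1$ and $pA=A$ for some prime $p$. Then $P$ has localizations $H$ of arbitrarily large
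cardinality such that $A$ is a direct summand of $H_\ab$.
\end{proposition}

For Theorem \ref{AB}(2), take for $Q$ a non-trivial quotient of $P$ of least order among those whose order
divides $|S|$. Then $Q$ is simple, every non-trivial homomorphism $P\ra Q$ is onto, and $\Hom(A,Q)=1$.

For Theorem \ref{INFINITE}(2), let $X$ be the given quotient, with no subgroup $\Z/p^\infty$. Taking
centralizers is an order reversing bijection of the set of centralizers in $X$, so this set also satisfies
the maximal condition. Among the non-trivial images of homomorphisms $P\ra X$ choose $Q$ with $C_X(Q)$
maximal. If $\varphi\colon P\ra Q$ is non-trivial, then $C_X(\varphi(P))=C_X(Q)$. So the proposition applies
with $A=\Z/p^\infty$.

In Corollary \ref{SIMPLE} the necessity is Theorem \ref{INFINITE}(1). Linear groups satisfy the minimal
condition on centralizers, since a centralizer is the intersection of the group with a subalgebra of a matrix
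algebra. In the other case of the corollary, the image of each non-trivial endomorphism of $P$ has trivial
centralizer, and we take $Q=P$ and $A=\Z/p^\infty$.

\vskip .3cm
To prove Proposition \ref{GENERAL}, let $Z$ be the center of $Q$ and choose $\kappa>|P|,|A|$. Apply Proposition
\ref{Y} to the trivial map $Q\ra A$. By \ref{Y}(b) the group $M$ is perfect, so $Y_\ab\cong A$. By \ref{Y}(c)
the center of $Y$ is $Z$.

\begin{lemma}\label{END}
Every non-trivial endomorphism of $Y$ is an inner automorphism, and $C_Y(\varphi(P))=Z$ for every non-trivial
$\varphi\colon P\ra Y$.
\end{lemma}

\begin{proof}
By \ref{Y}(a) a $p$-divisible abelian subgroup of $Y$ is conjugate into $Q$. Hence $\Hom(A,Y)=1$. Let $\alpha$
be a non-trivial endomorphism of $Y$. If $\alpha(y)\in Z$ for some $y\notin Z$, then \ref{Y}(b) gives
$\alpha(M)=1$ and $\alpha$ factors through $A$, which is impossible. So $\alpha^{-1}(Z)\subseteq Z$, and the
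image of $\alpha(Y)$ in $W$ is non-abelian of cardinality $\kappa$. By \ref{Y}(a) this image has trivial
centralizer, whence $\alpha(Z)\subseteq Z$. Thus $\alpha$ induces a monomorphism $W\ra W$, which is inner by
\ref{Y}(c). It follows that $\alpha$ differs from an inner automorphism by a homomorphism $Y\ra Z$. That
homomorphism factors through $A$, so it is trivial.

Suppose that $y\notin Z$ centralizes $\varphi(P)$. Since $P$ is perfect, the image of $\varphi(P)$ in $W$ is
non-abelian. It lies in the centralizer of $yZ$, so this centralizer is conjugate into $\bar Q$. After a
conjugation we have $\varphi(P)\subseteq Q$ and $y\in Q$, contrary to the assumption on $Q$.
\end{proof}

Let $\varphi_i$, $i\in I$, represent the conjugacy classes of non-trivial homomorphisms $P\ra Y$. The set $I$ is
not empty, but it may be infinite. Define
$$H=\{h\colon I\ra Y\mid \pi h \text{ takes finitely many values}\}\subseteq Y^I,$$
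and let $\eta=(\varphi_i)\colon P\ra M^I\subseteq H$. Applying \ref{Y}(b) in each coordinate we see that $M^J$ is
perfect for every set $J$. So $H_\ab$ is the group of functions $I\ra A$ with finite image, and the constant
functions form a direct summand isomorphic to $A$. Clearly $|H|\geq\kappa$.

\begin{lemma}\label{PROJ}
Every non-trivial homomorphism $\beta\colon H\ra Y$ is conjugate to a projection $\pr_i$.
\end{lemma}

\begin{proof}
For $J\subseteq I$ let $H_J\subseteq H$ consist of the functions which are trivial outside $J$. Let
$\Delta_J\colon Y\ra H_J$ send $y$ to the function with constant value $y$ on $J$. We have
$H=H_J\times H_{I\setminus J}$, and $H_J$ is generated by $M^J$ and the groups $\Delta_K(Y)$ for $K\subseteq J$.
Using \ref{Y}(b) at the coordinates in $J$, and taking $g_1=\dots=g_6=1$ at the others, we obtain:
\begin{equation}\label{KER}
\text{if $h\in\ker\beta$ and $h(i)\notin Z$ for all $i\in J$, then $M^J\subseteq\ker\beta$.}
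\end{equation}
In particular, if all the maps $\beta\Delta_J$ were trivial, then $\beta$ would be trivial.

Suppose that $\beta\Delta_J$ is non-trivial. By Lemma \ref{END} it is onto, so $\beta(H_{I\setminus J})\subseteq Z$.
Then $\beta$ kills the perfect group $M^{I\setminus J}$. By Lemma \ref{END} it also kills $\Delta_K(Y)$ for all
$K\subseteq I\setminus J$. Hence $\beta(H_{I\setminus J})=1$ and $\beta\Delta_I=\beta\Delta_J$. After conjugating
$\beta$ we can therefore assume that $\beta\Delta_I$ is the identity. Put
$$\U=\{J\subseteq I\mid \beta(H_{I\setminus J})=1\}.$$
This is a proper filter, and $\beta\Delta_J$ is the identity for $J\in\U$. For any $J$ one of $\beta\Delta_J$,
$\beta\Delta_{I\setminus J}$ is non-trivial, so $\U$ is an ultrafilter.

Let $h\in H$, $y=\beta(h)$, and $J=\{i\mid h(i)\notin yZ\}$. Since $h\,\Delta_I(y)^{-1}\in\ker\beta$, (\ref{KER})
gives $M^J\subseteq\ker\beta$, and so $J\notin\U$. Thus every $h\in H$ is constant modulo $Z$ on some set belonging
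to $\U$. This applies to all $h\in M^I$, and $|M/Z|=\kappa$. It follows that any partition of $I$ into at most
$\kappa$ sets has a member in $\U$. Equivalently, $\U$ is closed under intersections of at most $\kappa$ sets.

For each $g\in P$ choose a set in $\U$ on which $\eta(g)$ is constant modulo $Z$. The intersection $J$ of these sets
belongs to $\U$. If $i,j\in J$, then $\varphi_i$ and $\varphi_j$ differ by a homomorphism $P\ra Z$. As $P$ is perfect,
they are equal and $i=j$. So $J=\{i\}$ for some $i$, and $\beta=\pr_i$.
\end{proof}

\step{Existence and uniqueness of $\bar f$.}
By Lemma \ref{END} each non-trivial homomorphism $P\ra Y$ is equal to $\varphi_i^y=\pr_i^y\,\eta$ for exactly one
$i\in I$ and one coset $yZ$. Together with Lemma \ref{PROJ} this shows that $\eta^\ast\colon\Hom(H,Y)\ra\Hom(P,Y)$ is
a bijection. Consequently, for every $f\colon P\ra H$ there is exactly one $\bar f\colon H\ra Y^I$ with
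$\bar f\eta=f$. Each coordinate of $\bar f$ is trivial or conjugate to a projection. Since $A$ is abelian, for
$h\in H$ every non-zero value of $\pi\bar f(h)$ is a value of $\pi h$. Hence $\bar f(H)\subseteq H$, and $\eta$ is a
localization by Lemma \ref{LOC}. This proves Proposition \ref{GENERAL}. \qed

\end{document}
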